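\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}

\title[A short proof for remote projections]{A short proof of the convergence criterion \\ for remote projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider remote projections with weakness parameters $t_n$ onto a uniformly quasi-symmetric family of closed convex sets in a Hilbert space. Borodin and Kopeck\'a proved that Temlyakov's condition (T) on $\{t_n\}$ holds exactly when every such sequence of projections converges in norm to a common point of the sets. We give a short and self-contained proof of both implications. Sufficiency follows by testing the basic inequality for a metric projection at two points. Necessity, previously quoted from greedy approximation theory, is shown by an explicit sequence of hyperplanes built directly from a sequence violating~(T).
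\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $H$ stands for a real Hilbert space with scalar product $\langle\,\cdot\,,\cdot\,\rangle$ and norm $|\,\cdot\,|$. We are given closed convex sets $C_\alpha\subset H$, $\alpha\in\Omega$, whose intersection $C$ is nonempty, and we write $P_\alpha$ for the nearest point map onto $C_\alpha$.

Fix {\em weakness parameters} $t_n\in[0,1]$, $n\ge0$. We call $\{x_n\}_{n=0}^\infty\subset H$ a sequence of {\em remote projections} if for each $n$ there is an index $\alpha(n)$ with
\begin{equation}\label{rem}
x_{n+1}=P_{\alpha(n)}x_n,\qquad |x_n-x_{n+1}|\ge t_n\sup_\alpha\dist(x_n,C_\alpha).
\end{equation}
If some $t_n$ equals $1$, then, as in \cite{BK}, only those families are admitted for which $\sup_\alpha\dist(x,C_\alpha)$ is attained at every $x\in H$.

For $t_n\equiv1$ the sequence (\ref{rem}) converges weakly \cite{Bre}, but norm convergence can fail even for two sets \cite{H}. For hyperplanes with intersection $\{0\}$ the process (\ref{rem}) is the Weak Greedy Algorithm of \cite{T00}. Jones \cite{J} proved its norm convergence for $t_n\equiv1$. Temlyakov \cite{T02} showed that all its realizations converge to $0$ if and only if
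\begin{equation}\tag{T}\label{T}
\liminf_{m\to\infty}\frac{a_m}{t_m}\sum_{\nu=1}^m a_\nu=0
\quad\text{for every nonnegative }\{a_\nu\}\in\ell_2.
\end{equation}
Terms with $t_m=0$ are read as $+\infty$. Borodin and Kopeck\'a \cite[Theorem~1]{BK} extended this criterion to uniformly quasi-symmetric families of convex sets. They proved the sufficiency of (\ref{T}) and quoted its necessity from \cite{T02}. Recently Novikov \cite{N}, also relying on \cite{T02}, rewrote the criterion as the divergence of a single series.

We reprove the whole theorem of Borodin and Kopeck\'a. None of the results just mentioned is used.

In Section~\ref{norm} we prove sufficiency. As in \cite{J}, \cite{T02} and \cite{BK}, we compare $x_n$ with a well chosen later term $x_m$. The comparison comes from one substitution of a reflected point into the projection inequality, after which the sum telescopes. This replaces the angles, the auxiliary series and the two-sided estimates of steps 2--4 in \cite{BK}. Neither the case $|x_n|\to0$ nor the implication (\ref{T}) $\Rightarrow\sum t_n^2=\infty$ has to be considered. Testing at a reflected point is a device of Bruck \cite{Bru} for gradient flows of even convex functions; see also \cite{BBR} and \cite{O}.

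In Section~\ref{div} we prove necessity. The argument of \cite{T02} first converts the failure of (\ref{T}) into the convergence of two series attached to an auxiliary sequence of indices (see \cite[Section~2.1]{T25} for the statement). It then builds on the iterated ``equalizer'' construction of Livshits and Temlyakov \cite{LT}. We keep their underlying idea, which is to spread a vector over more and more coordinates by rotations with square summable angles. The conversion and the equalizers are replaced by a one-line recursion, and all distances are read off a single formula.

\section{Norm convergence}\label{norm}

Here we state the criterion and prove its positive half. The symmetry assumption is the one introduced in \cite{BK}.

\begin{definition}\label{quasym}
The family $\{C_\alpha\}$ is {\em uniformly quasi-symmetric} with respect to $a\in C$ if to each $r>0$ there corresponds $\theta\in(0,1]$ such that, for all $\alpha$,
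$$
a+v\in C_\alpha,\ |v|\le r\quad\Longrightarrow\quad a-\theta v\in C_\alpha.
$$
\end{definition}

Every family of closed linear subspaces has this property, with $a=0$ and $\theta=1$.

\begin{theorem}[Borodin and Kopeck\'a]\label{main}
Let $\{t_n\}_{n=0}^\infty\subset[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] Condition (\ref{T}) holds.
\item[(ii)] Whenever a family of closed convex sets in a Hilbert space is uniformly quasi-symmetric with respect to a point of its intersection $C$, every sequence (\ref{rem}) of remote projections onto it has a norm limit lying in $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) is contained in Example~\ref{ex} below. Let us prove (i) $\Rightarrow$ (ii). After a translation, $a=0$. Take $\theta$ corresponding to some $r>|x_0|$, and put
$$
y_\nu=x_\nu-x_{\nu+1},\qquad d_m=\sup_\alpha\dist(x_m,C_\alpha).
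$$

1. The nearest point $x_{\nu+1}$ satisfies $\langle y_\nu,z-x_{\nu+1}\rangle\le0$ for all $z\in C_{\alpha(\nu)}$. Since $x_\nu=x_{\nu+1}+y_\nu$, this is the same as
\begin{equation}\label{proj}
2\langle y_\nu,z\rangle+|y_\nu|^2\le|x_\nu|^2-|x_{\nu+1}|^2,\qquad z\in C_{\alpha(\nu)}.
\end{equation}
The choice $z=0$ shows that $|x_\nu|$ decreases to some $R\ge0$ and that $\sum|y_\nu|^2<\infty$.

Now let $v=P_{\alpha(\nu)}x_m$. Then $|v-x_m|\le d_m$. Also $|v|\le|x_m|<r$, because $P_{\alpha(\nu)}$ is $1$-Lipschitz and fixes $0$. So we may choose $z=-\theta v$ in (\ref{proj}), and
$$
-2\langle y_\nu,x_m\rangle\le-2\langle y_\nu,v\rangle+2d_m|y_\nu|
\le\frac{|x_\nu|^2-|x_{\nu+1}|^2}{\theta}+2d_m|y_\nu|.
$$
Summing over $n\le\nu<m$, we obtain
\begin{equation}\label{key}
\begin{split}
|x_n-x_m|^2&=|x_n|^2-|x_m|^2-2\langle x_n-x_m,x_m\rangle\\
&\le\Bigl(1+\frac1\theta\Bigr)\bigl(|x_n|^2-R^2\bigr)+2d_m\sum_{\nu=n}^{m-1}|y_\nu|.
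\end{split}
\end{equation}

2. Apply (\ref{T}) to $a_\nu=|y_\nu|+2^{-\nu}$. As $t_md_m\le a_m$ by (\ref{rem}), we get $d_m\sum_{\nu=1}^m a_\nu\to0$ along some infinite set $\Lambda$ of indices $m$. Along $\Lambda$, therefore, both $d_m$ and the last term of (\ref{key}) tend to $0$, for each $n\ge1$.

Write $\rho_n^2=(1+1/\theta)(|x_n|^2-R^2)$ with $\rho_n\ge0$; then $\rho_n\to0$. Comparing $x_n$ and $x_k$ with $x_m$ and letting $m\to\infty$ in $\Lambda$ gives $|x_n-x_k|\le\rho_n+\rho_k$ for $n,k\ge1$. Thus $\{x_n\}$ converges in norm. Its limit lies in every $C_\alpha$, since $d_m\to0$ along $\Lambda$.
\end{proof}

\section{Norm divergence}\label{div}

It remains to produce a divergent sequence when (\ref{T}) fails. Its terms will be multiples of vectors $p_n$ whose coordinates lie in $[0,1]$ and are filled one after another. All the hyperplanes will pass within distance $1$ of all the $p_n$. Hence an increment of order $t_n$ in one coordinate is enough to make the $n$th projection remote.

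\begin{example}\label{ex}
Let $H$ be infinite dimensional and let $\{t_n\}\subset[0,1]$ violate (\ref{T}). Then there are hyperplanes $C_0,C_1,\dots$ through the origin and a sequence (\ref{rem}) of remote projections onto them which converges to $0$ weakly but not in norm. Moreover, $\sup_k\dist(x,C_k)$ is attained for every $x\in H$.
\end{example}

\begin{proof}
1. Take a sequence $\{a_n\}$ for which (\ref{T}) fails, and set $a_0=0$. Add $1/(n+1)$ to its $n$th term, and then multiply the sequence by a large constant. The new sequence, still denoted by $\{a_n\}$, is positive, belongs to $\ell_2$, and satisfies
$$
A_n:=a_0+\dots+a_n\to\infty,\qquad a_nA_n\ge2t_n\quad\text{for all }n\ge0.
$$
We set $h_n=\min\{1,a_nA_n\}$. (The numbers $a_nA_n$, and the comparison of their sums with $A_n^2$ used in step 4, also appear in \cite[Section~4]{N}.)

Fix an orthonormal sequence $e_0,e_1,\dots$ and write $x(j)=\langle x,e_j\rangle$. Define
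$$
p_0=e_0,\qquad p_{n+1}=p_n+h_ne_{j_n},
$$
where $j_n$ is chosen by the ``next fit'' rule of bin packing: $h_n$ is added to the last nonzero coordinate of $p_n$ if the result is at most $1/2$, and otherwise it is placed in the next coordinate.

Thus $j_n\ge1$, all coordinates lie in $[0,1]$, and they are nondecreasing in $n$. A coordinate with index $j\ge1$ that ever exceeds $1/2$ receives just one increment. Any two adjacent nonzero coordinates have sum greater than~$1/2$.

2. Separate the last nonzero coordinate $\tau_k$ of $p_{k+1}$ by writing $p_{k+1}=q_k+\tau_ke_{j_k}$, and define
$$
C_k=g_k^\perp,\qquad g_k=e_{j_k}-\tau_k\frac{q_k}{|q_k|^2}.
$$
Since $\tau_k\le1\le|q_k|$, we have $|g_k|=|p_{k+1}|/|q_k|\in[1,\sqrt2]$.

The vectors $p_{k+1}$ and $g_k$ form an orthogonal basis of the plane spanned by $q_k$ and $e_{j_k}$, and this plane contains $p_k$. Hence the projection of $p_k$ onto $C_k$ is its projection onto the line spanned by $p_{k+1}$. The angle $\varphi_k$ between $p_k$ and $p_{k+1}$ is acute, so the sequence $x_0=e_0$, $x_{n+1}=P_nx_n$ is given by
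\begin{equation}\label{orbit}
x_n=\frac{p_n}{|p_n|}\prod_{k<n}\cos\varphi_k.
\end{equation}

3. We check that these projections are remote. By homogeneity it suffices to show that $\dist(p_n,C_n)\ge t_n\dist(p_n,C_k)$ for all $n$ and $k$. We have
\begin{equation}\label{formula}
\langle p_n,g_k\rangle=p_n(j_k)-\tau_k\frac{\langle p_n,q_k\rangle}{|q_k|^2}.
\end{equation}
The nonzero coordinates of $q_k$ have already reached their final values, so $0\le\langle p_n,q_k\rangle\le|q_k|^2$. Therefore (\ref{formula}) is a difference of two numbers from $[0,\sigma_k]$, where $\sigma_k=\sup_m p_m(j_k)$. For $k=n$ it equals $-h_n$. Consequently,
$$
\dist(p_n,C_k)\le\sigma_k\le1,\qquad \dist(p_n,C_n)=\frac{h_n}{|g_n|}>\frac{h_n}2.
$$
If $h_n<1$, then $h_n\ge2t_n$, and we are done.

If $h_n=1$, we claim that $C_n$ is a farthest hyperplane from $p_n$. Here $q_n=p_n$ and $\dist(p_n,C_n)=|p_n|/|p_{n+1}|>1/2$, so only indices $k$ with $\sigma_k>1/2$ matter. For these the coordinate $j_k$ receives just one increment, and so $q_k=p_k$. If $k<n$, then (\ref{formula}) equals $\tau_k-\tau_k=0$. If $k\ge n$, then $p_n(j_k)=0$ and
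$$
\dist(p_n,C_k)=\frac{\tau_k\langle p_n,p_k\rangle}{|p_k|\,|p_{k+1}|}\le\frac{|p_n|}{|p_{k+1}|}\le\frac{|p_n|}{|p_{n+1}|}.
$$

4. Next we estimate the growth of $|p_n|$. Let $c_0,c_1,\dots,c_J$ be the nonzero coordinates of $p_{n+1}$. For $1\le j\le J$ we have $c_{j-1}+c_j>1/2$, whence
$$
c_j\le2(c_{j-1}+c_j)^2\le4(c_{j-1}^2+c_j^2).
$$
Summation gives $h_0+\dots+h_n\le8|p_{n+1}|^2$.

Choose $N$ with $\sum_{k>N}a_k^2\le1/4$. By the definition of $h_k$ we have $a_kA_k\le h_k+a_k^2A_k^2$. So for $n>N$,
$$
A_n^2-A_N^2\le2\sum_{k=N+1}^n a_kA_k\le16|p_{n+1}|^2+\frac12A_n^2.
$$
As $|p_{n+1}|\ge1$, there is a constant $K$ such that $A_n\le K|p_{n+1}|$ for all $n$. It follows that $|p_n|\to\infty$ and
$$
\sin\varphi_n\le\frac{|p_{n+1}-p_n|}{|p_{n+1}|}\le\frac{a_nA_n}{|p_{n+1}|}\le Ka_n.
$$
Thus $\sum\sin^2\varphi_n<\infty$, and by (\ref{orbit}) the norms $|x_n|$ decrease to a positive limit. On the other hand, $x_n$ lies in the span of the $e_j$ and $0\le x_n(j)\le1/|p_n|\to0$. Hence $x_n\to0$ weakly but not in norm.

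Finally, $|p_k|\to\infty$ forces $j_k\to\infty$ and $|q_k|\to\infty$. For each $x\in H$ we get
$$
\dist(x,C_k)\le|x(j_k)|+\frac{|x|}{|q_k|}\to0,\qquad k\to\infty,
$$
so the supremum of these distances is attained.
\end{proof}

This completes the proof of Theorem~\ref{main}. The same example recovers the necessity part of Temlyakov's theorem in its original setting.

\begin{remark}
If $\{e_j\}$ is an orthonormal basis of $H$, then $\bigcap_kC_k=\{0\}$. Thus $\{x_n\}$ is a divergent realization of the Weak Greedy Algorithm for the dictionary $\{g_k/|g_k|\}$.
\end{remark}

\begin{proof}
If $x\in\bigcap_kC_k$, then $\langle x_n,x\rangle$ is independent of $n$ and tends to $0$, so $x(0)=\langle x_0,x\rangle=0$. The equations $\langle x,g_k\rangle=0$ express each further coordinate of $x$ as a linear combination of the preceding ones. Hence $x=0$.
\end{proof}

\end{document}
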